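# Hyperbolicity of the inverse-square three-body problem up to a sharp angular momentum threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We study bounded planar motion of three equal masses in the attractive $1/r^2$ potential at arbitrary angular momentum $J$. The reduced dynamics is a magnetic flow on the shape sphere. We show that it has no conjugate points if and only if $|J|\le(\sqrt{8/3}-1)\sqrt{Gm^3}$. In this range every compact invariant set is uniformly hyperbolic, and every collision-free syzygy sequence is realized by exactly one non-colliding motion. Just above the threshold a tight-binary periodic orbit appears and this coding fails. This extends Montgomery's theory from $J=0$ to its maximal interval of angular momenta. We also obtain the optimal form of the scalar curvature bounds of Krishnaswami and Senapati.

## 1. Introduction

The three-body problem with an inverse-square potential is well suited to geometric methods. The moment of inertia obeys $\ddot I=4E$, so a motion that neither escapes nor collapses has $E=0$ and constant $I$. Up to rotations and scaling, it is a curve on the *pair of pants* $P$, the shape sphere with the three binary collisions removed. One parameter survives this reduction: the scale-invariant angular momentum $J$.

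For equal masses and $J=0$, Montgomery [3] showed that the Jacobi-Maupertuis (JM) metric on $P$ is negatively curved away from the Lagrange points. He deduced that collision-free motions are classified by their sequences of syzygies (collinear instants). Subsequent work has treated collision orbits [4], four bodies [5] and a mass threshold for geodesics circling a binary collision [6].

Krishnaswami and Senapati [1, 2] removed the restriction on $J$ by working on the center-of-mass configuration space $\mathbb C^2$. They proved that its scalar curvature is below $-55/(18Gm^3)$ and read this as a sign of widespread instability. However, scalar curvature is an average over planes and does not decide the stability of any orbit. The link to long-time behavior and chaos is left open in [1].

Here we establish that link over an explicit range of $J$. We set $G=m=I=1$ and define

$$j=\sqrt{8/3}-1,\qquad j^2+2j=5/3,\qquad 0.6329<j<0.633,\qquad 0.4<j^2<0.401 .$$

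An orbit is *non-colliding* if its shape does not converge to a collision point in either time direction. A syzygy is labelled by the middle body and the direction in which the equator is crossed. Sequences are *reduced* by cancelling consecutive equal letters. As in [3], a bi-infinite reduced sequence is *collision-free* if each of its tails contains all three letters.

**Theorem.** Consider the reduced flow of three equal masses at angular momentum $J$.

1. It has no conjugate points if and only if $|J|\le j$.
2. If $|J|\le j$, every compact invariant set is uniformly hyperbolic. In particular, every periodic orbit is linearly unstable.
3. If $|J|\le j$, the reduced syzygy sequence gives a bijection from non-colliding orbits, up to time translation, to collision-free sequences, up to shift.
4. If $j<|J|<\sqrt2$, there is a periodic orbit with sequence $\dots1212\dots$, so statement 3 fails.

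For example, the figure-8 class contains exactly one relative periodic orbit for each $|J|\le j$. To our knowledge, statement 3 was not known for any $J\ne0$.

The difficulty is that the relevant curvature takes both signs for every $J\neq0$. Results for nonpositive magnetic curvature [10] therefore do not apply. We replace the sign condition by a Riccati inequality with an explicit solution.

In §2 we reduce the equations and sharpen the curvature bounds of [1, 2]. In §3 we derive hyperbolicity from the Riccati inequality, which is proved in Appendix A. In §4 we show that the threshold is sharp, and in §5 we establish the coding.

## 2. Bounded motion as a magnetic flow on the shape sphere

### 2.1 Reduced equations

The shape sphere carries the round metric $ds_0^2$ of radius $1/2$. Gradients, norms and Laplacians refer to this metric unless stated otherwise. Let $\lambda_1,\lambda_2,\lambda_3$ be the squared sides of the triangle, and put

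$$U=\sum_k 1/\lambda_k,\qquad F=2U,\qquad f=F-J^2 .$$

Splitting the velocity on $\mathbb S^3$ into parts along and across the Hopf fibres gives

$$D_t\dot\gamma=\nabla U+2J\sqrt f\,n,\qquad \dot\gamma=\sqrt f\,e . \tag{1}$$

Here $e$ is the unit tangent and $n$ the suitably oriented unit normal. Subscripts $e,n$ will denote components or derivatives in these directions. A reflection reverses the sign of $J$.

In the JM metric $f\,ds_0^2$, solutions of (1) are the curves of geodesic curvature $b=2J/f$. We write $\ell$ for JM arc length, so that $d\ell=f\,dt$, and use a prime for $d/d\ell$.

### 2.2 Derivatives of the potential

Let $z$ and $r$ be the sine and cosine of the latitude, and let $\theta$ be the longitude. Then $\lambda_k=1-r\cos(\theta-2\pi k/3)$ [3]. Define

$$\sigma=\frac4{3+z^2},\qquad c=1+2\sigma+3\sigma^2,\qquad N=c-4\sigma-2=(\sigma-1)(3\sigma+1).$$

The elementary symmetric functions of the $\lambda_k$ are

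$$3,\qquad 3/\sigma,\qquad \lambda_1\lambda_2\lambda_3=1-\tfrac34r^2-\tfrac14r^3\cos3\theta . \tag{2}$$

Hence those of $v_k=1/\lambda_k$ are $U$, $\sigma U$ and $\sigma U/3$.

The functions $z$ and $1-\lambda_k$ are linear coordinates on the unit sphere. Two such coordinates $x,\tilde x$ with axes at angle $\vartheta$ satisfy $\langle\nabla x,\nabla\tilde x\rangle=4(\cos\vartheta-x\tilde x)$, and $\operatorname{Hess}x=-4x\,ds_0^2$. With $S=\sum v_k^2=U^2-2\sigma U$, we find

$$\Delta U=8S,\qquad \langle\nabla z,\nabla U\rangle=-4z(S-U),$$

$$|\nabla U|^2=4\Big[S^2-3\sum_{i<k}v_i^2v_k^2-(S-U)^2\Big].$$

Since $\sum_{i<k}v_i^2v_k^2=\sigma^2U^2-\frac23\sigma U^2$, these become

$$\Delta U=2F(F-4\sigma),\qquad \langle\nabla z,\nabla U\rangle=-zF(F-4\sigma-2),\qquad |\nabla U|^2=F^2(F-c). \tag{3}$$

In particular, $F\ge c\ge6$.

### 2.3 Optimal bounds on the scalar curvatures

Substituting (3) into the curvature formulae of [1, §2.2.4] gives

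$$R_{\mathbb C^2}=-12+\frac{18\sigma(2-\sigma)}U,\qquad R_{\mathbb R^3}=-4+\frac{2+20\sigma-18\sigma^2}{U},\qquad R_{\mathbb S^3}=-4+\frac{20\sigma-18\sigma^2}U .$$

As $1\le\sigma\le4/3$ and $U\ge3$, we obtain

$$-12<R_{\mathbb C^2}\le-6,\qquad R_{\mathbb R^3}\le-8/3,\qquad R_{\mathbb S^3}\le-10/3 .$$

The upper bounds are attained at the Lagrange points. They replace the values $-55/18$, $-55/54$ and $-55/54$ of [1, 2].

Moreover, $2U\ge c$ and $c\le9$ give

$$12U^2+|\nabla U|^2-\tfrac83U^3=U^2\big(12+\tfrac{16}3U-4c\big)\ge0 .$$

This proves the optimal constant $\zeta=8/3$ that was estimated numerically there.

## 3. Magnetic curvature and instability for $|J|\le j$

### 3.1 The Riccati inequality

The normal JM displacement $y$ between neighboring orbits obeys the magnetic Jacobi equation [7, 8]

$$y''+\mathcal Ky=0,\qquad \mathcal K=K_{\rm JM}+b^2-b_n/\sqrt f .$$

Two points of an orbit are *conjugate* if a nonzero solution vanishes at both. Using $fK_{\rm JM}=4-\frac12\Delta\log f$ and (3), we get

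$$\frac{f^2}{2F}\,\mathcal K=-N+J^2X+\frac{2JU_n}{F\sqrt f},\qquad X=\frac{F-c}{f}=\frac{|\nabla U|^2}{F^2f}. \tag{4}$$

At the Lagrange points $N$ and $X$ vanish to second order, while $\nabla U$ vanishes to first order. So $\mathcal K$ changes sign whenever $J\ne0$.

Consider the following smooth function on the unit tangent bundle of $P$:

$$u=g\,z',\qquad g=z\sigma\Big(\frac{9}{4F}-\frac{27}{100}\,\sigma z^2\Big). \tag{5}$$

**Proposition.** If $|J|\le j$, then $\delta:=-(u'+u^2+\mathcal K)>0$ at every point and in every direction.

The proof is in Appendix A. Both $u$ and $\mathcal K$ are bounded.

### 3.2 Hyperbolicity

For a solution of the Jacobi equation, the quadratic form $\mathcal Q=yy'-uy^2$ satisfies

$$\mathcal Q'=(y'-uy)^2+\delta y^2 .$$

Thus $\mathcal Q$ increases strictly along any nonzero solution. It vanishes at each zero of $y$, so $y$ has at most one zero and there are no conjugate points.

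On a compact invariant set, $\mathcal Q$ is a continuous nondegenerate form on the transverse variations $(y,y')$, and its derivative is uniformly positive definite. This is the quadratic form criterion for uniform hyperbolicity [8, 9], and statement 2 follows. Hyperbolicity of such a set is unaffected by a change of time, so it holds for the Newtonian trajectories as well.

### 3.3 Orbits as minimizing geodesics

Each $\lambda_k$ satisfies $\Delta\log\lambda_k=-4$ and $|\nabla\log\lambda_k|^2\le8v_k$. Hence, with the appropriate sign,

$$A=\pm\frac J6*d\log(\lambda_1\lambda_2\lambda_3)$$

is a potential for the magnetic field $2J$, and $|A|^2\le J^2F/3$.

For $J^2<2$ we have $|A|^2/f\le 2J^2/(6-J^2)<1$. The orbits are then the geodesics of the Randers metric $\sqrt f\,|v|+A(v)$. This metric is uniformly comparable to the JM metric, which is complete by §4.1.

On a complete, simply connected Finsler manifold without conjugate points, the exponential map at each point is a diffeomorphism [11, Ch. 9]. So for $|J|\le j$, any ordered pair of distinct points in the universal cover $\tilde P$ is joined by a unique geodesic. It is minimizing and depends smoothly on its ends. Its JM length is at most a fixed multiple of the JM distance between its ends.

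From now on, lengths and distances are JM ones unless stated otherwise. The letters $C$ and $c_0$ denote positive constants.

## 4. Near-collision geometry and sharpness of the threshold

### 4.1 The ends of the pants

Let $(\eta,\chi)$ be polar coordinates about a collision point. Then $ds_0^2=d\eta^2+\sin^2\eta\cos^2\eta\,d\chi^2$ and $F=\sin^{-2}\eta+\frac83+O(\eta^2)$. In terms of the *depth* $\rho=-\log\tan\eta$, the JM metric is

$$a^2(d\rho^2+d\chi^2),\qquad a^2=1+(\tfrac53-J^2)e^{-2\rho}+O(e^{-4\rho}).$$

This expansion may be differentiated. Let $\alpha$ be the angle from $\partial_\chi$ to the velocity, with $(\chi,\rho)$ positively oriented. Then $\rho'=\sin\alpha/a$, $\chi'=\cos\alpha/a$ and

$$\begin{aligned}\alpha'&=e^{-2\rho}\big[2J-(\tfrac53-J^2)\cos\alpha\big]+O(e^{-4\rho}),\\ \mathcal K&=2e^{-2\rho}\big[J^2-\tfrac53+2J\cos\alpha\big]+O(e^{-4\rho}).\end{aligned}\tag{6}$$

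### 4.2 Conjugate points for $|J|>j$

By reflection we may take $J>j$, so that $\kappa=(1+J)^2-\frac83>0$. Start an orbit at depth $D$ with $\alpha=0$, and rescale:

$$\rho=D+R,\qquad \alpha=\sqrt\kappa\,e^{-D}B,\qquad \tau=\sqrt\kappa\,e^{-D}\ell .$$

As $D\to\infty$, the orbit and Jacobi equations converge, uniformly for bounded $R$ and $B$, to

$$R_\tau=B,\qquad B_\tau=e^{-2R},\qquad y_{\tau\tau}+2e^{-2R}y=0 .$$

The limiting orbit is $e^R=\cosh\tau$. Along it, $y=1-\tau\tanh\tau$ is a Jacobi field with two simple zeros. These persist for large $D$, which completes the proof of statement 1.

### 4.3 A tight-binary periodic orbit

Let $j<|J|<\sqrt2$ and $\kappa=(1+|J|)^2-\frac83$. Up to errors $O(e^{-4\rho})$, the circle at depth $\rho$ has JM length $2\pi+\pi(\frac53-J^2)e^{-2\rho}$ and encloses a flux of magnitude $2\pi|J|e^{-2\rho}$. For one of its two orientations, its Randers length is therefore

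$$L_\infty-\pi\kappa e^{-2\rho}+O(e^{-4\rho}),$$

where $L_\infty$ is the limit as $\rho\to\infty$. So the infimum of Randers length in this free homotopy class is less than $L_\infty$.

A minimizing sequence has bounded JM length. If it left every compact set, a subsequence would go entirely down this same end. There $a\to1$ and $A=\pm\frac J3d\chi+o(1)$, so the limiting Randers length would be at least $L_\infty$. Hence the infimum is attained by a closed geodesic, which proves statement 4.

## 5. Syzygy sequences for $|J|\le j$

The lifts of the three equatorial arcs, called *edges*, cut $\tilde P$ into ideal triangles. The dual graph is a trivalent tree. Reduced sequences up to shift correspond to oriented lines in this tree up to deck transformations.

Fix a large $\rho_1$. Call the components of $\{\rho>\rho_1\}$ in $\tilde P$ *cusps*, and call their complement the *thick part*. We set $\rho=\rho_1$ on the thick part. Constants may depend on $\rho_1$.

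### 5.1 Two estimates on geodesics

**Lemma 1.** If a geodesic segment with both ends in the thick part meets an edge at two points, the arc between them has length at most $C$.

*Proof.* Consider a point on an excursion into a cusp. Follow the orbit in the direction of increasing depth until $\sin\alpha=0$. By (6), $|d\cos\alpha/d\rho|\le Ce^{-2\rho}$ along the way, so $|\sin\alpha|\le Ce^{-\rho}$ at the original point.

It follows that $\chi$ is strictly monotone on the excursion, which therefore meets each edge at most once. It also follows that $|(e^\rho)'|\le C$. So a point at depth $\rho$ is at arc length at least $c_0(e^\rho-e^{\rho_1})$ from both ends of its excursion.

Let $D$ be the larger depth of the two given points. The arc between them has length at least $c_0(e^D-e^{\rho_1})$. Their distance along the edge is at most $C(D+1)$, so by §3.3 the arc has length at most $C(D+1)$. Thus $D$ and the length are bounded. ∎

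**Lemma 2.** Let $\Gamma_0,\Gamma_1$ be geodesic segments whose initial points are within distance $d$ of each other, and likewise their final points. Assume the ends of $\Gamma_0$ are at least $2d+2$ apart. Let $p_i\in\Gamma_0$ lie over a compact set $\Theta\subset P$, at mutual distances at least $4$ and at distance at least $d+2$ from the ends of $\Gamma_0$. Then

$$\sum_i\min\{1,\operatorname{dist}(p_i,\Gamma_1)\}^2\le C_\Theta\,d^2 .$$

*Proof.* Join corresponding ends by paths of speed at most $d$, parametrized by $\mu\in[0,1]$. Let $\Gamma_\mu$ be the geodesic between the moving ends, and let $y$ be its normal variation. Then $|y|\le d$ at the ends.

For any function $y$, the index form satisfies

$$\int(y'^2-\mathcal Ky^2)\,d\ell=\int\big[(y'-uy)^2+\delta y^2\big]d\ell+\big[uy^2\big].$$

It is nonnegative on functions vanishing at the ends, so a Jacobi field minimizes it among functions with the same end values. Compare with a function that falls linearly to zero within unit length of each end. This gives

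$$\int_{\Gamma_\mu}\big[(y'-uy)^2+\delta y^2\big]d\ell\le Cd^2 . \tag{7}$$

Put $d_i(\mu)=\min\{1,\operatorname{dist}(p_i,\Gamma_\mu)\}$. While $d_i<1$, its rate of increase is at most $|y|$ at a nearest point of $\Gamma_\mu$. A unit arc from that point lies in the ball of radius $2$ about $p_i$, where $\delta$ is bounded below. Hence this value of $y^2$ is at most $C_\Theta$ times the contribution of that arc to (7).

The balls are disjoint, so the squared rates of increase sum to at most $C_\Theta d^2$. Since $d_i(0)=0$, integration in $\mu$ and the Cauchy-Schwarz inequality give the claim. ∎

### 5.2 Non-colliding orbits have collision-free sequences

Let $\gamma$ be a lift of a non-colliding orbit. Choose $\rho_1$ so that it visits the thick part at arbitrarily large positive and negative times.

Being minimizing, $\gamma$ leaves every compact set. By Lemma 1, it meets each edge only during an interval of bounded length. It therefore tends to two distinct ends of the tree and defines an oriented line. Again by Lemma 1, it stays within distance $C$ of the triangles on that line.

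Suppose a tail of the line has only two letters, say the forward tail. This tail circles a single cusp. Let $\psi$ be the primitive deck transformation preserving that cusp.

Take thick points $\gamma(\ell_k)$ with $\ell_k\to\infty$ rapidly. They lie within a bounded distance of the cusp boundary, so $\psi$ moves them a bounded distance. Lemma 2, applied to long segments of $\gamma$ and their images under $\psi$, gives

$$\operatorname{dist}(\gamma(\ell_k+\ell),\psi\gamma)\to0\qquad\text{for each fixed }\ell .$$

Translate by powers of $\psi$ and pass to a subsequence. We obtain a geodesic $\gamma_\infty$ with $\psi\gamma_\infty=\gamma_\infty$, that is, a periodic orbit circling the cusp.

Now launch an orbit tangent to the circle at depth $D$, in the same direction as $\gamma_\infty$. By (6), for $|\ell|\le c_0e^D$ it stays within $1$ of that depth and nearly tangential. Call this segment $\Gamma_1$.

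Its ends are within $CD$ of the ends of a segment $\Gamma_0\subset\gamma_\infty$ whose length is of order $e^D$. For large $D$, every point of $\Gamma_0$ is at distance at least $1$ from $\Gamma_1$. Lemma 2 then gives $e^D\le CD^2$, which is false for large $D$. So the sequence of $\gamma$ is collision-free.

### 5.3 Existence

We take limits of minimizing segments, following Morse [12]. Fix a collision-free line, crossing the edges $e_i$. Call $i$ a *turn* if $e_{i-1},e_i,e_{i+1}$ carry three different letters. Turns occur arbitrarily far in both directions.

Consider a geodesic segment with thick ends that passes from before $e_{i-1}$ to beyond $e_{i+1}$, where $i$ is a turn. Take its arc from the last meeting with $e_{i-1}$ to the next meeting with $e_{i+1}$. No cusp meets both edges, so this arc contains a thick point. By Lemma 1, that point lies within $C$ of the two triangles adjacent to $e_i$. The segment therefore meets a compact set $\Theta_i$. These sets have uniformly bounded diameters and lie over a fixed compact subset of $P$.

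Join thick points in the $(-n)$th and $n$th triangles of the line by a geodesic. These geodesics pass through $\Theta_i$ for each turn $i$ once $n$ is large. The arc length between two given such sets is bounded independently of $n$. A subsequence thus converges to a complete geodesic visiting every $\Theta_i$. It is non-colliding and realizes the given line.

### 5.4 Uniqueness

Let $\gamma_0,\gamma_1$ be non-colliding geodesics with the same oriented line. By §5.3, both pass through every $\Theta_i$. Choose a sparse bi-infinite sequence of turns, with corresponding points $p_k\in\gamma_0$. The distances $d_k=\operatorname{dist}(p_k,\gamma_1)$ are bounded, and Lemma 2 gives

$$\sum_{|k|<n}\min\{1,d_k\}^2\le C\max\{d_{-n},d_n\}^2 .$$

The right side is bounded, so the series converges and $d_{\pm n}\to0$. The same inequality then forces every $d_k$ to vanish. Hence $\gamma_0=\gamma_1$ by §3.3, which proves statement 3.

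If the line is invariant under a deck transformation, uniqueness shows that the orbit is too. Periodic sequences therefore give periodic orbits.

## 6. Discussion

The threshold has a simple meaning. A binary of unit masses with the $1/r^2$ potential has circular orbits only at angular momentum $1$. A distant third body circling that binary needs angular momentum $\sqrt{8/3}$. Thus $j$ is the total angular momentum of a counter-rotating hierarchical triple. The theorem shows that no conjugate points arise anywhere on the shape sphere before this configuration becomes possible.

Our results concern equal masses and the inverse-square potential. They say nothing about the Newtonian potential or the three-rotor problem, which are also studied in [1]. The conjugate points of §4.2 lie deep in the ends, so compact invariant sets may remain hyperbolic somewhat beyond $j$. It would be interesting to find the first angular momentum at which a stable periodic orbit appears.

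## Appendix A. Proof of the Riccati inequality

### A.1 An exact expression

Regard $g$ as a function of $z$ and $F$, and put

$$h=g-fg_F,\qquad V=\frac{\nabla U}{F\sqrt f}+\frac{g\sqrt f}{2F}\nabla z .$$

By (1), $\ddot z=-4zf+\langle\nabla z,\nabla U\rangle+2J\sqrt f\,z_n$. Since $u=g\dot z/f$, we have

$$f^2(u'+u^2)=g\ddot z-2hU_ez_e+(g_z+g^2)fz_e^2 .$$

Combining this with (3) and (4), the quantity $\mathcal E=-f^2\delta/2F$ equals

$$\begin{aligned}\mathcal E={}&-N+J^2X-\frac{gz}2\Big(F+2-4\sigma-\frac{4J^2}F\Big)\\&+2JV_n-h\sqrt f\,z_eV_e+\frac f{2F}(g_z+g^2+gh)z_e^2 .\end{aligned}\tag{8}$$

We must show that $\mathcal E<0$. Introduce

$$s=\sigma z^2=4-3\sigma,\quad \xi=1-s,\quad \epsilon=1/F,\quad m=s/\epsilon,\quad k=k_0-k_1m,$$

with $k_0=2.25$ and $k_1=0.27$. Then $g=z\sigma\epsilon k$, and

$$\sigma r^2=\tfrac43\xi,\qquad N=\tfrac13\xi(4+\xi),\qquad c=6+\tfrac83\xi+\tfrac13\xi^2=9-\tfrac{10}3s+\tfrac13s^2 .$$

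By (2) and (3), at fixed $z$ we have $\epsilon_0\le\epsilon\le1/c$, where $\epsilon_0$ corresponds to $\cos3\theta=1$. With $w=r/(2-r)\in[0,1]$,

$$\xi=\frac{3w^2}{1+2w},\qquad \epsilon_0=\frac{(1-w)(1+2w)}{6(1+w)},\qquad m_0=\frac s{\epsilon_0}=6-\frac{6w^2}{(1+2w)^2}.$$

In particular $m\le6$, so $0.63\le k\le2.25$.

At the Lagrange points, $N$, $X$, $V$ and $z_e$ vanish and (8) is negative. From now on we assume $\xi>0$.

### A.2 Eliminating the direction

From (3),

$$|V|^2=X-gz(1-c\epsilon)-gz\epsilon\big[N-\tfrac43\xi\,k\epsilon f/F\big]\le X-sk\epsilon(1-c\epsilon).$$

Also, for $|J|\le j$ and $\epsilon\ge\epsilon_0$,

$$X\le\bar X:=1-\frac{(c-j^2)\epsilon}{1-j^2\epsilon_0}.$$

The Cauchy-Schwarz and AM-GM inequalities give

$$2JV_n-h\sqrt f\,z_eV_e\le\frac j\xi|V|^2+\frac\xi j\Big(j^2+\frac{h^2fz_e^2}4\Big).$$

Differentiating (5), we find

$$h=z\sigma\epsilon(k+k_0f/F),\qquad g_z=\sigma\epsilon\big[k_0(1-\tfrac s2)-k_1m(3-s)\big].$$

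Substitute into (8), and bound $|h|$ by $|z|\sigma\epsilon(k+k_0)$. We obtain

$$\mathcal E\le\Phi+\frac fF\,\frac{z_e^2}{4r^2}\,T,$$

where

$$\Phi=-N+j\xi+\Big(j^2+\frac j\xi\Big)\bar X-\frac j\xi sk\epsilon(1-c\epsilon)-\frac{sk}2\big[1-(4\sigma-2)\epsilon-4j^2\epsilon^2\big],$$

$$T=\tfrac43\xi\epsilon\Big[\frac{\xi s}j(k_0+k)^2+2k_0(1-\tfrac s2)-2k_1m(3-s)+2s\epsilon k(2k+k_0)\Big].$$

The coefficient of $T$ lies in $[0,1]$. It therefore suffices to show that $\Phi<0$ and $\Phi+T<0$.

At fixed $s$, both $\Phi$ and $T$ are combinations of $1$, $\epsilon$, $\epsilon^2$ and $1/\epsilon$, with nonnegative coefficients on the last two. They are thus convex in $\epsilon$, and we need only check the two endpoints. For $s=0$ they are affine and vanish at $\epsilon_0=0$, a value not attained on $P$. In that case the endpoint $1/c$ suffices.

### A.3 $\Phi<0$ at $\epsilon=\epsilon_0$, for $0<s<1$

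Direct substitution gives $1-c\epsilon_0=\xi\Pi$ and $\bar X=\xi(1-s\omega)$, where

$$\Pi=\frac{(1+3w)(2+w)^2}{18(1+w)},\qquad \omega=\frac{1+2w}{1+3w}\cdot\frac{14-3j^2+(16-6j^2)w+3w^2}{(18-3j^2)(1+w)+6j^2w^2}.$$

Using $j^2+2j=5/3$, we get

$$\frac\Phi s=j+\frac\xi3-\omega(j+j^2\xi)-\frac k2(1-\nu\epsilon_0),\qquad \nu=2+\tfrac43\xi+4j^2\epsilon_0-2j\Pi . \tag{9}$$

The second factor of $\omega$ is at least

$$\frac{12.79+13.59w+3w^2}{16.8(1+w)+2.41w^2}\ge\frac{19+w}{25},$$

as cross-multiplication shows. With $j<0.633$ and $j^2>0.4$, this yields

$$\begin{aligned}j+\frac\xi3-\omega(j+j^2\xi)&\le\frac{w^2}{1+2w}+\frac{0.152+0.912w-0.96w^2}{1+3w}\\&=\frac{0.152+1.216w+1.864w^2+1.08w^3}{(1+2w)(1+3w)} .\end{aligned}\tag{10}$$

Next, $4j^2/6<0.27$ and $j/9>0.07$ give

$$(1+w)(1+2w)(\nu-2)\le-0.01-0.87w+0.85w^2+0.89w^3-0.42w^4\le0.47w^2 .$$

Hence $\nu\le2.1$, and

$$\frac k2(1-\nu\epsilon_0)\ge\frac{(0.315+1.26w+2.07w^2)(0.65+0.65w+0.7w^2)}{(1+2w)^2(1+w)} . \tag{11}$$

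Subtract the right side of (10) from that of (11), and multiply by $(1+w)(1+2w)^2(1+3w)$. The result is

$$0.05275-0.034w-0.35975w^2+0.2785w^3+1.1635w^4+2.187w^5 .$$

This is at least $(w^2-0.18)^2+(0.02-0.034w+0.27w^3)$. The last bracket is positive, as one sees by treating $w\le\frac12$ and $w\ge\frac12$ separately. So (9) is negative.

### A.4 $T<0$ at $\epsilon=\epsilon_0$, for $0<s<1$

We have

$$m_0-\frac{16+s}3=\frac{(1-w)^2(1+6w)}{3(1+2w)^2}\ge0 .$$

Hence $k\le0.81-0.09s$ and $\epsilon_0\le3s/16$. Using $k_1m=k_0-k$, the bracket in $T$ is at most

$$14.8s(1-s)-2(2.07-0.045s-0.09s^2)+1.18s^2=-4.14+14.89s-13.44s^2 .$$

This is negative, since $14.89^2<4\cdot4.14\cdot13.44$.

### A.5 $\Phi<0$ and $\Phi+T<0$ at $\epsilon=1/c$, for $0\le s<1$

Here $\bar X=(j^2/c)\,\bar X(\epsilon_0)\le j^2\xi/c$. Consequently,

$$c\Phi\le-c\xi\Big(\frac{5-s}3-j\Big)+j^2(j+j^2\xi)-\frac{sk}2\Big(c+2-4\sigma-\frac{4j^2}c\Big).$$

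The middle term is at most $0.415\xi+0.254s$. Since $k=0.63+0.9\xi+0.63\xi^2+0.09\xi^3$, we also have

$$\frac k2\Big(c+2-4\sigma-\frac{4j^2}c\Big)\ge\frac k2(3.73+1.33\xi)\ge1.17+2.09\xi+1.77\xi^2\ge0.254+4.6\xi .$$

The last step holds because $2.51^2<4\cdot0.916\cdot1.77$. With $c\ge9-\frac{10}3s$, it follows that

$$c\Phi/\xi\le-8.885+1.85s-1.11s^2<0 . \tag{12}$$

For $T$, write $p=k_1m=2.43s-0.9s^2+0.09s^3$, and note that $\epsilon k=k/c\le\frac14$. Then

$$\frac{cT}\xi\le\frac4{3j}s(1-s)(4.5-p)^2+\frac83\Big[2.25+0.5625s-p\big(3-\tfrac s2\big)\Big].$$

The right side decreases with $p$, so we may replace $p$ by $2.43s-0.9s^2$. This gives

$$cT/\xi\le s(1-s)(42.7-46s+29.6s^2)+6-17.94s+10.44s^2-1.2s^3 .$$

Adding (12), we arrive at

$$\begin{aligned}-c(\Phi+T)/\xi&\ge2.885-26.61s+79.37s^2-74.4s^3+29.6s^4\\&=(1.65-8s+4.6s^2)^2+(0.1625-0.21s+0.1s^2)+s^2(0.09-0.8s+8.44s^2).\end{aligned}$$

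The last two quadratics have negative discriminant, so the sum is positive. This proves the Proposition. ∎
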